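\documentclass[11pt]{amsart}

\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Symo}{\operatorname{Sym}_0}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathcal T}
\newcommand{\XX}{\mathcal X}
\newcommand{\PP}{\mathcal P}
\newcommand{\Nd}{N_d}
\newcommand{\free}{\mathrm{free}}

\title[The Exact Stabilization Threshold]{The Exact Stabilization Threshold for Sparse Coordinate Completion of Unit-Norm Tight Frames}
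\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42C15, 05B35; Secondary 15A83, 14M99}
\keywords{coordinate completion, finite unit-norm tight frames, algebraic matroids, rank stabilization, generic fiber dimension}

\begin{document}

\begin{abstract}
We compute the dimension of the generic completion fiber of a unit-norm
tight frame whose partially observed columns each lack two coordinates, in
every dimension $d\ge4$ and at every length $R\ge d+2$.  Li proved a
Rado-type formula for $R\ge\binom{d+1}{2}-1$.  We show that it holds at all
these lengths with one exception: $R\le2d-2$ and all $R$ columns lack the
same pair.  The stabilization threshold is therefore exactly $2d-1$.  The
proof exploits the permutation symmetry of the frame variety.  We then allow
arbitrary missing patterns and prove that, for $R\ge8d$, the algebraic
matroid of the frame variety agrees with the one obtained from unconstrained
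generic columns.  This bound has the optimal order of growth.  In the same
range we give a combinatorial formula for all patterns with at most three
missing coordinates per column.  The formula can fail with four.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A finite unit-norm tight frame (FUNTF) is a family of unit vectors whose
frame operator is scalar.  Such frames are valued for their robustness to
erasures \cite{BF,CK}, and the spaces that they form have a well-developed
geometry \cite{DS,Strawn,CMS}.  When some entries of the frame matrix are
unknown, the frame equations restrict their values.  One would like to read
off the dimension of the set of completions from the positions of the
unknown entries.

Throughout, $d\ge4$, $R\ge d+2$, and
\[
X=X_{d,R}=\Bigl\{W=[w_1\ \cdots\ w_R]\in\C^{d\times R}:
WW^T=\tfrac Rd I_d,\ \ w_a^Tw_a=1\text{ for all }a\Bigr\}.
\]
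We use two published facts.  The variety $X$ is the Zariski closure of its
real points \cite[equation~(1.1)]{BFR}, and it is irreducible
(\cite[Theorem~1.4]{CMS}, \cite[Theorem~3.3]{BFR}).  A property is
\emph{generic} if it holds on a nonempty Zariski-open set.  We write
$\Sym(d)$ for the symmetric $d\times d$ matrices and $\Symo(d)$ for those
of trace zero, and put $\Nd=\dim\Symo(d)=\binom{d+1}2-1$.

A \emph{pattern} is a set $M\subseteq[d]\times[R]$ of missing entries, and
$M_a\subseteq[d]$ is its part in column $a$.  Let $\delta_{d,R}(M)$ be the
generic fiber dimension of the projection of $X$ that forgets the entries
in $M$.  The function $\delta_{d,R}$ carries the same information as the
algebraic matroid of $X$.  Bernstein, Farnsworth, and Rodriguez \cite{BFR}
asked for a combinatorial description of this matroid and found one for
$d=3$.  For $d\ge4$, the closest earlier work is that of Li \cite{Li} on
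missing pairs, whose notation we adopt.

Suppose that each column $a$ in a set $S\subseteq[R]$ lacks a pair
$e_a\subseteq[d]$, called its \emph{label}, and that the other columns are
observed.  For $e=\{i,j\}$ with $i<j$, let $J_e=E_{ij}-E_{ji}$ and
\[
\phi_e(w)=J_eww^T-ww^TJ_e,\qquad q_a(W)=\phi_{e_a}(w_a)\in\Symo(d).
\]
For generic $W\in X$ the vectors $q_a(W)$ represent the \emph{missing-pair
Jacobian matroid}.  If a graph on $[d]$ has $v$ nonisolated vertices,
forming $c$ components, put
\[
\rho_d=\frac{v(2d-v+1)}2-c .
\]
For $T\subseteq S$, the number $\rho_d(T)$ refers to the graph with edges
$e_a$, $a\in T$.

Li proved that for $R\ge\Nd$ the rank of this matroid is given by the Rado
formula \eqref{eq:rado} below \cite[Theorem~1.1]{Li}.  Li also observed
that the formula fails when
\begin{equation}\label{eq:exc}
R\le2d-2,\qquad S=[R],\qquad e_1=\dots=e_R,
\end{equation}
because the whole frame can then be rotated in the missing plane.  We call
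the patterns \eqref{eq:exc} \emph{exceptional}.  The least length
$R_{\mathrm{stab}}(d)$ from which the formula always holds was thus placed
between $2d-1$ and $\Nd$, and its value was left open.  Our main theorem
shows that there is no other obstruction at any length.

\begin{theorem}[Missing pairs at every length]\label{thm:main}
Let $d\ge4$ and $R\ge d+2$, and let $S\subseteq[R]$ carry missing-pair
labels.  If the pattern is not exceptional, then for generic $W\in X_{d,R}$
\begin{equation}\label{eq:rado}
\rank\{q_a(W):a\in S\}=\min_{T\subseteq S}\bigl(|S\setminus T|+\rho_d(T)\bigr),
\end{equation}
and the generic completion fiber has dimension
$\max_{T\subseteq S}(|T|-\rho_d(T))$.  If the pattern is exceptional, the
rank is $R-1$ and the fiber has dimension one.
\end{theorem}

\begin{corollary}[The exact threshold]\label{cor:threshold}
For every $d\ge4$ one has $R_{\mathrm{stab}}(d)=2d-1$.
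\end{corollary}

Stabilization at a length linear in $d$ is not special to pairs.  For an
arbitrary pattern $M$, consider the linearized completion equations
\begin{equation}\label{eq:lin}
ZW^T+WZ^T=0,\qquad z_a^Tw_a=0\quad(a\in[R]),\qquad
\operatorname{supp}Z\subseteq M .
\end{equation}
For generic $W\in X$ their solution space has dimension $\delta_{d,R}(M)$.
Let $\delta_d^{\free}(M)$ be its dimension for generic
$W\in\C^{d\times R}$, with no frame equations imposed on $W$.  This number
is unchanged when fully observed columns are added or deleted.  Put
\[
R_0(d)=\min\{8d,\ \Nd+d\}.
\]

\begin{theorem}[Stabilization for arbitrary patterns]\label{thm:all}
If $d\ge4$ and $R\ge R_0(d)$, then
$\delta_{d,R}(M)=\delta_d^{\free}(M)$ for every pattern $M$.
\end{theorem}

Set $\|M\|=\sum_a\max\{|M_a|-1,0\}$, and let $\rho_d(M)$ refer to the graph
whose edges are the pairs contained in some $M_a$.

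\begin{theorem}[At most three missing coordinates]\label{thm:three}
Let $d\ge4$, and suppose that $|M_a|\le3$ for all $a$.  Then
\[
\delta_d^{\free}(M)=\max_{M'\subseteq M}\bigl(\|M'\|-\rho_d(M')\bigr).
\]
Consequently $\delta_{d,R}(M)$ is given by the same formula for
$R\ge R_0(d)$.
\end{theorem}

Theorem~\ref{thm:main} covers the whole range of lengths in which the
matroid problem is posed in \cite{BFR}.  The bound in
Theorem~\ref{thm:all} is optimal up to a constant factor, by the
exceptional patterns, but we have not been able to lower it to $2d-1$.
Example~\ref{ex:four} shows that three cannot be replaced by four in
Theorem~\ref{thm:three}.

We do not use the realization theorem of \cite{Li} or the column-extension
observation \cite[Remark~4.6]{BFR}.  Instead we study circuits.  If a
circuit omits a column, its span is a symmetric function of all the
columns, and motions of three columns force this span to be as large as
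possible.  Circuits that use every column are reduced to this case by two
contractions.  Permutation symmetry has been applied to completion matroids
before, notably in \cite{KRT}.  For Theorem~\ref{thm:all} we fix a solution
$Z$ of \eqref{eq:lin} and use the linearity of the equations in $W$.

Section~\ref{sec:structure} collects the tangent-space calculations.
Section~\ref{sec:pairs} proves Theorem~\ref{thm:main}, and
Sections~\ref{sec:all} and~\ref{sec:three} prove Theorems~\ref{thm:all}
and~\ref{thm:three}.  Section~\ref{sec:consequences} contains consequences
and examples.

\section{Jacobian ranks and local motions}\label{sec:structure}

\subsection{The regular locus}

Write $x\odot y=xy^T+yx^T$, so that $\phi_e(w)=J_ew\odot w$.  For
$d\times R$ matrices $W,Z$ put
\[
\beta(W,Z)=\Bigl(\sum_aw_a\odot z_a,\ (w_a^Tz_a)_{a\in[R]}\Bigr),\qquad
\TT(W)=\{Z:\beta(W,Z)=0\}.
\]
The elements of $\TT(W)$ are the \emph{motions} of $W$.  Since $\beta$ is
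symmetric, $Z\in\TT(W)$ if and only if $W\in\TT(Z)$.

Let $\mathcal Q=\{w\in\C^d:w^Tw=1\}$ and $K_{ab}=w_a^Tw_b$.  Let $X^\circ$
be the set of frames for which all $K_{ab}$ are nonzero and any $d$ columns
are independent.  The next lemma is a variant of the usual regularity
criterion; compare \cite{DS,Strawn} and \cite[Lemma~2.1]{Li}.

\begin{lemma}[Regular frames]\label{lem:regular}
The open set $X^\circ$ is nonempty.  At $W\in X^\circ$ the variety $X$ is
smooth with tangent space $\TT(W)$.  For $k\le R-d$, the projection
$X\to\mathcal Q^k$ onto any $k$ columns is submersive at $W$.
\end{lemma}

\begin{proof}
Every frame has $d$ independent columns and, as $R>d$, two nonorthogonal
ones.  Column permutations and irreducibility give
$X^\circ\ne\varnothing$.  Let $|A|\ge d$, and suppose that $B\in\Sym(d)$
annihilates the differential of the map
$(w_a)_{a\in A}\mapsto\sum_{a\in A}w_aw_a^T$ on $\mathcal Q^A$.  Then
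$Bw_a=\lambda_aw_a$ and $(\lambda_a-\lambda_b)K_{ab}=0$ for $a,b\in A$, so
$B$ is scalar.  The differential is therefore onto $\Symo(d)$.  This gives
smoothness and the tangent space.  It also shows that the columns in $A$
can compensate for any tangential velocities of the other columns.
\end{proof}

In particular, any $R-d$ columns of a generic frame form a generic tuple of
unit vectors.

\begin{lemma}[Triangle motions]\label{lem:triangle}
Let $W\in X^\circ$.  No nonzero motion is supported on two columns.  The
motions supported on three columns $a,b,c$ are the multiples of the motion
$\tau_{abc}$ with columns
\[
z_a=\frac{w_b}{K_{ab}}-\frac{w_c}{K_{ac}},\qquad
z_b=\frac{w_c}{K_{bc}}-\frac{w_a}{K_{ab}},\qquad
z_c=\frac{w_a}{K_{ac}}-\frac{w_b}{K_{bc}}.
\]
\end{lemma}

\begin{proof}
Extend $w_a,w_b,w_c$ to a basis.  In this basis, the equation
$\sum z_s\odot w_s=0$ says that $z_s=\sum_t\Omega_{ts}w_t$ for a
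skew-symmetric matrix $\Omega$ indexed by $a,b,c$.  The equations
$z_s^Tw_s=0$ then read
$K_{ab}\Omega_{ab}=K_{bc}\Omega_{bc}=K_{ca}\Omega_{ca}$.
\end{proof}

\subsection{Fiber dimension and the local rank obstruction}

For a pattern $M$ let
\[
V_M(W)=\sum_a\{x\odot w_a:x\in\C^{M_a},\ x^Tw_a=0\}\subseteq\Symo(d).
\]
If $W$ has no zero entry, then
\begin{equation}\label{eq:nullity}
\dim\bigl(\TT(W)\cap\C^M\bigr)=\|M\|-\dim V_M(W).
\end{equation}
For generic $W\in X$ this number is $\delta_{d,R}(M)$, by
Lemma~\ref{lem:regular} and generic smoothness.  For missing pairs it is
$|S|-\rank\{q_a:a\in S\}$.  In general it is the nullity of $M$ in the
linear matroid on $[d]\times[R]$ represented by the vectors
$\beta(W,E_{ia})$.

Let $L_e=\Span\{\phi_e(w):w\in\mathcal Q\}$.  For a labelled set $T$ or a
pattern $M$, let $L_T$ or $L_M$ be the sum of the spaces $L_e$ over the
edges of its graph.  Then $V_M(W)\subseteq L_M$, because the vectors
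$J_ew_a$ with $e\subseteq M_a$ span the vectors $x$ above when $W$ has no
zero entry.  We recall \cite[Lemma~2.3]{Li} with its proof.

\begin{lemma}[Li]\label{lem:centralizer}
A matrix $B\in\Sym(d)$ is orthogonal to $L_M$ under the trace pairing
exactly when it acts as a scalar on $\C^U$ for each nontrivial component
$U$ of the graph of $M$.  Hence $\dim L_M=\rho_d(M)$, and likewise
$\dim L_T=\rho_d(T)$.
\end{lemma}

\begin{proof}
We have $\tr(B\phi_e(w))=w^T[B,J_e]w$, and $[B,J_e]$ is symmetric.  Thus
$B\perp L_e$ if and only if $[B,J_e]=0$, that is, $B$ acts as a scalar on
$\C^e$.  The orthogonal complement of $L_M$ therefore has dimension
$c+\binom{d-v+1}2$.
\end{proof}

One label gives $\rho_d=2d-2$.  Two distinct labels give $3d-4$ or $4d-8$,
so two or more labels give $\rho_d\ge3d-4$.

\section{Circuits of the missing-pair matroid}\label{sec:pairs}

We show that every nonexceptional circuit $C$ spans $L_C$.

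\subsection{Parallel edges}

\begin{lemma}[A common missing pair]\label{lem:parallel}
If $R\le2d-1$ and all $R$ columns have the same label, then for generic $W$
the only relation among the $q_a$, up to scale, is $\sum_aq_a=0$.
\end{lemma}

\begin{proof}
The relation holds because $WW^T$ is scalar.  It suffices to find one frame
with no other relation.  Assume that the label is $e=\{1,2\}$.  Take a real
$W\in X^\circ$ with row space $\mathcal W$, and put $k=R-d\le d-1$.  Since
any $d$ columns are independent, some $x\in\mathcal W$ has exactly $k$ zero
entries, and every nonzero vector of $\mathcal W^\perp$ has more than $d$
nonzero entries.  Choose $y\in\mathcal W$ with no zero entry.  After an
orthogonal change of rows, the first two rows of $W$ span the same plane as
$x$ and $y$.

Suppose that $\sum t_aq_a=0$, and put $z_a=t_aJ_ew_a$.  The matrix $ZW^T$
is skew-symmetric and vanishes outside its first two rows, so it is a
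multiple of $J_e$.  Subtracting a constant from all $t_a$, we may assume
that $ZW^T=0$.  Then the entrywise products $t\circ x$ and $t\circ y$ lie
in $\mathcal W^\perp$.  The first has at most $d$ nonzero entries and
therefore vanishes.  So $t$ has at most $k$ nonzero entries, whence
$t\circ y=0$ and $t=0$.
\end{proof}

\subsection{The exchange lemma}

When $R\ge d+4$ we shall also use the slice $X_u=\{W\in X:w_R=u\}$ for a
fixed $u\in\mathcal Q$.  The map $SO(d)\times X_u\to X$,
$(g,W)\mapsto gW$, is a principal bundle with the connected group
$SO(d-1)$.  Hence $X_u$ is irreducible and meets $X^\circ$.

Below, $\XX$ denotes $X$ or such a slice.  All columns are \emph{movable}
on $X$, and the first $R-1$ are movable on $X_u$.  Permutations of the
movable columns preserve $\XX$, and their triangle motions are tangent to
it.  By Lemma~\ref{lem:regular}, any two movable columns are a generic pair
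of unit vectors, and on $X_u$ any three are a generic triple.  Put
$\Phi(w)=\{x\odot w:x^Tw=0\}$.

\begin{lemma}[Distinct labels remain independent]\label{lem:distinct}
Let $a,b,c$ be distinct movable columns and let $g\ne h$ be labels.  For
generic $W\in\XX$, the vectors $\phi_g(w_c)$ and $\phi_h(w_c)$ are
independent modulo $\Phi(w_a)+\Phi(w_b)$.
\end{lemma}

\begin{proof}
The vectors $J_gw_c$ and $J_hw_c$ are generically independent.  By
Lemma~\ref{lem:triangle}, a dependence would put the nonzero vector
$w_a/K_{ac}-w_b/K_{bc}$ in the plane that they span.  The rotations fixing
$w_c$ act irreducibly on $w_c^\perp$, which has dimension at least three.
So a suitable rotation of the triple moves this vector out of the plane.
This proves the claim on $X$, which is rotation invariant, and on $X_u$,
where the triple is generic.
\end{proof}

\begin{lemma}[Exchange lemma]\label{lem:exchange}
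Let $A$ be a set of movable columns with $|A|\ge d$, and with $|A|>d$ if
$\XX=X_u$.  Let $Q\subseteq\Symo(d)$ be a subspace that depends rationally
on the columns outside $A$ only.  Suppose that $C\subsetneq A$ is labelled
and that $(q_a)_{a\in C}$ is a circuit modulo $Q$ for generic $W\in\XX$.
Assume that
\begin{enumerate}
\item[(a)] $|C|\le|A|-2$, or
\item[(b)] $C$ carries labels $g,h$ such that $\phi_g(w_c)$ and
$\phi_h(w_c)$ are generically independent modulo $Q$ for $c\in A$.
\end{enumerate}
Then $V:=Q+\Span\{q_a:a\in C\}$ contains $L_C$ for generic $W\in\XX$.
\end{lemma}

\begin{proof}
Regard $V$ as a rational map from $\XX$ to a Grassmannian.  Let $a\in C$
and $b\in A\setminus C$.  Since $C$ is a circuit, $V$ is spanned by $Q$ and
the vectors indexed by $C\setminus\{a\}$.  It is therefore invariant under
the transposition of columns $a$ and $b$.  These transpositions generate
the symmetric group of $A$, so $V$ is a symmetric function of the columns
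in $A$.  In particular,
\begin{equation}\label{eq:contains}
\phi_e(w_a)\in V\qquad\text{for every label $e$ of $C$ and every }a\in A.
\end{equation}

Next, $V/Q$ has a basis of such vectors that involves at most $|A|-3$
columns of $A$.  In case (a) this is clear from $\dim V/Q=|C|-1$.  In case
(b), we have $\dim V/Q\le|A|-2$, and we extend $\phi_g(w_c),\phi_h(w_c)$ to
a basis.  By symmetry, the basis can be chosen to avoid any three given
columns $a,b,c\in A$.  Hence the derivative of $V$ along $\tau_{abc}$
vanishes at a generic point.

At such a point let $B\in\Sym(d)$ be orthogonal to $V$, let $e$ be a label
of $C$, and put $B_e=[B,J_e]\in\Symo(d)$.  From \eqref{eq:contains} and its
derivative along $\tau_{abc}$ we obtain
\[
w_a^TB_ew_a=0,\qquad
\frac{w_a^TB_ew_b}{K_{ab}}=\frac{w_a^TB_ew_c}{K_{ac}}
\]
for all distinct $a,b,c\in A$.  All these ratios therefore have a common
value $\gamma$.  If $W_A$ is the submatrix on $A$, this says that
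\[
W_A^T(\gamma I_d-B_e)W_A=\gamma I_{|A|}.
\]
When $|A|>d$, comparing ranks gives $\gamma=0$.  When $|A|=d$, we get
$B_e=\gamma(I_d-F^{-1})$ with $F=W_AW_A^T$.  At a real point of $X^\circ$
the matrix $F$ is positive definite, has trace $d$, and is not $I_d$, so
$\tr F^{-1}>d$.  Thus $\tr F^{-1}\ne d$ generically, and $\tr B_e=0$ again
gives $\gamma=0$.  In both cases $B_e=0$, that is, $B\perp L_e$.  Hence
$L_e\subseteq V$.
\end{proof}

For $Q=0$, condition (b) holds whenever $C$ carries two distinct labels.

\subsection{Circuits that use every column}

\begin{proposition}[Full circuits]\label{prop:full}
Suppose that all $R$ columns are labelled, with at least two distinct
labels, and that $q_1,\dots,q_R$ is a circuit for generic $W\in X$.  Then
these vectors span $L_{[R]}$.
\end{proposition}

\begin{proof}
Their span $V$ has dimension $R-1$.  Put $\rho=\rho_d([R])\ge3d-4$, and
assume for a contradiction that $\rho\ge R$.

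\smallskip\noindent\emph{Step 1: proper subsets have a surplus.}
Let $T\subset[R]$ with $2\le|T|<R$.  The relation among the $q_a$ has full
support, so each column outside $T$ lies in a circuit modulo $L_T$ that is
disjoint from $T$.  Lemma~\ref{lem:exchange}(a), with $A=[R]$ and $Q=L_T$,
gives $V+L_T=L_{[R]}$.  Since $V\cap L_T$ contains $|T|$ independent
vectors,
\begin{equation}\label{eq:surplus}
\rho_d(T)-|T|\ge\rho-R+1\ge1\qquad(2\le|T|<R).
\end{equation}
If $T$ consisted of $R-2$ columns with one label, this would give
$\rho\le2d-1<3d-4$.  Thus every label occurs fewer than $R-2$ times.

\smallskip\noindent\emph{Step 2: contracting two columns.}
Let $A$ be the set of all movable columns of $\XX$, and put $n=|A|$.  We
prove the following claim:
\begin{quote}
if $(q_a)_{a\in A}$ is generically a circuit on $\XX$, and every label
occurs fewer than $n-2$ times in $A$, then $\rho_d(A)\le n$.
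\end{quote}
Choose $a\in A$ with a most frequent label $e$, and $b\in A$ with a label
$f\ne e$.  Put $A'=A\setminus\{a,b\}$ and
\[
V_0=\Span\{q_c:c\in A'\},\qquad
Q=\Span\{\phi_e(w_a),\phi_f(w_a),\phi_e(w_b),\phi_f(w_b)\}.
\]
By Lemma~\ref{lem:triangle}, $\dim Q=4$.  The circuit relation puts a
nonzero combination of $\phi_e(w_a)$ and $\phi_f(w_b)$ in $V_0$.
Interchanging columns $a$ and $b$ does the same for $\phi_e(w_b)$ and
$\phi_f(w_a)$.  Hence $\dim(V_0\cap Q)\ge2$ and $\dim(V_0+Q)\le n$.

Modulo $Q$, the vectors indexed by $A'$ thus have nullity at least two, so
every circuit among them is a proper subset of $A'$.  They also satisfy a
relation of full support, so these circuits cover $A'$.

No label occurs $n-3$ or more times in $A'$.  For $e$ this follows from the
hypothesis.  If another label did, then $e$ would occur at most twice in
$A$, whereas $n-3\ge3$.  Consequently every circuit of size $|A'|-1$
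carries two labels, and it satisfies condition (b) by
Lemma~\ref{lem:distinct}.  We have $|A'|\ge d$, and $|A'|=R-3>d$ on $X_u$.
Lemma~\ref{lem:exchange} now gives $L_{A'}\subseteq V_0+Q$.

By \eqref{eq:surplus}, $\dim L_{A'}\ge n-1$, so $Q$ has dimension at most
one modulo $L_{A'}$.  If $L_e+L_f\subseteq L_{A'}$, the claim follows.
Otherwise one of $\phi_e(w_a),\phi_f(w_a)$ lies outside $L_{A'}$; call it
$q$.  The pair $(w_a,w_b)$ is generic, so we may fix $w_a$ and vary $w_b$.
This shows that $L_e+L_f\subseteq L_{A'}+\C q\subseteq V_0+Q$, and the
claim follows again.

\smallskip\noindent\emph{Step 3: restriction to a slice.}
The claim on $X$ gives $\rho=R$, so $R\ge3d-4\ge d+4$.  Renumber the
columns so that $e_R$ is a most frequent label.  Then every label occurs
fewer than $R-3$ times in $[R-1]$.  Indeed, a label occurring $R-3\ge5$
times there would be $e_R$, and would occur $R-2$ times in all.  Choose a
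real unit vector $u$ that vanishes on the two coordinates in $e_R$.

The vectors $q_1,\dots,q_{R-1}$ are generically independent on $X_u$.
Suppose that $D\subseteq[R-1]$ were a circuit there; then $|D|\ge2$.  If
$D=[R-1]$, the claim gives $\rho_d(D)\le|D|$.  Otherwise
Lemma~\ref{lem:exchange} applies with $A=[R-1]$ and $Q=0$, because any
$R-2$ columns carry two labels, and it gives $\rho_d(D)=|D|-1$.  Both
conclusions contradict \eqref{eq:surplus}.

\smallskip\noindent\emph{Step 4: contracting the last column.}
For $x\in\C^{e_R}$ put $g_s=\exp(s(xu^T-ux^T))\in SO(d)$.  If $W\in X_u$,
then $g_su=u+sx+O(s^2)$ and
\[
q_R(g_sW)=s\,(J_{e_R}x)\odot u+O(s^2).
\]
The product $q_1\wedge\dots\wedge q_R$ vanishes on $X$.  Taking its
coefficient of $s$ at $g_sW$ and using Step~3, we find that for generic
$W\in X_u$ the span of $q_1,\dots,q_{R-1}$ contains the two-dimensional
space
\[
Q=\{x\odot u:x\in\C^{e_R}\}\subseteq\Phi(u).
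\]
Modulo $Q$ these vectors have nullity two, so all their circuits are proper
subsets of $[R-1]$.  A circuit of size $R-2$ carries two labels, and it
satisfies condition (b) because no motion is supported on two columns.

Let $T$ be the union of these circuits.  Each element of $Q$ gives a
relation modulo $Q$, which is supported on $T$.  Thus
$Q\subseteq\Span\{q_a:a\in T\}$, and in particular $|T|\ge2$.  By
Lemma~\ref{lem:exchange} the same span contains $L_T$.  Hence
$\rho_d(T)\le|T|$, contrary to \eqref{eq:surplus}.
\end{proof}

\subsection{The rank formula}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The exceptional case is Lemma~\ref{lem:parallel}.  Otherwise let
$C\subseteq S$ be a circuit for generic $W\in X$.  We check that it spans
$L_C$.  If $|C|\le R-2$, or if $|C|=R-1$ and $C$ carries two labels, this
is Lemma~\ref{lem:exchange} with $A=[R]$ and $Q=0$.  If $|C|=R$ and $C$
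carries two labels, it is Proposition~\ref{prop:full}.  There remains a
single label with $|C|\ge R-1$.  For $R\le2d-1$, Lemma~\ref{lem:parallel}
forces $C=[R]$, and then $R=2d-1$ because the pattern is not exceptional.
So for every $R$ the rank $|C|-1$ is at least $2d-2=\dim L_C$, as required.

Let $T$ be the union of all circuits in $S$.  Its vectors span $L_T$, and
the elements of $S\setminus T$ are coloops.  The rank is therefore
$|S\setminus T|+\rho_d(T)$.  The same expression is an upper bound for
every $T\subseteq S$, which proves \eqref{eq:rado}.  The fiber dimension
follows from \eqref{eq:nullity}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
There are no exceptional patterns for $R\ge2d-1$.  At $R=2d-2\ge d+2$ an
exceptional pattern has rank $R-1$, while \eqref{eq:rado} predicts $R$.
\end{proof}

\section{Stabilization for arbitrary patterns}\label{sec:all}

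Call a pattern $M$ \emph{freely independent} if $\delta_d^{\free}(M)=0$.
In this section and the next we work with real matrices.  This does not
change generic ranks, because the real points are Zariski dense.

\begin{lemma}[A vanishing Hessian]\label{lem:hessian}
Suppose that $M$ is freely independent but $\delta_{d,R}(M)>0$.  Then every
nonempty Zariski-open subset of $X$ contains a real frame $W$ for which
there are a motion $Z$ and a nonscalar real symmetric matrix $B$ with the
following property.  If $\lambda_a=w_a^TBw_a$ and $H_a=B-\lambda_aI_d$,
then
\begin{equation}\label{eq:hessian}
\sum_a\dot w_a^TH_a\dot w_a=0\qquad\text{for all }\dot W\in\TT(W)\cap\TT(Z).
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal U$ be a nonempty open set of real points of $X^\circ$, inside
the given subset, on which $\TT(W)\cap\R^M$ has constant positive
dimension.  The pairs $(W,Z)$ with $W\in\mathcal U$ and
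$0\ne Z\in\TT(W)\cap\R^M$ form a manifold $\mathcal I$.  Replace
$\mathcal I$ by a small open subset on which the map $p(W,Z)=Z$ has
constant rank, $\dim\TT(Z)$ is constant, and $\mathcal Z=p(\mathcal I)$ is
a manifold.  Then
\[
\mathcal E=\{(W',Z):Z\in\mathcal Z,\ W'\in\TT(Z)\}
\]
is a vector bundle over $\mathcal Z$ that contains $\mathcal I$.

Consider the map $(W',Z,\Delta)\mapsto W'\Delta$, where
$(W',Z)\in\mathcal E$ and $\Delta$ is an invertible diagonal matrix.  Each
matrix $W'\Delta$ has the nonzero motion $Z\Delta^{-1}$ supported on $M$.
Since $M$ is freely independent, the image has empty interior, so the map
is nowhere submersive.  Fix $(W,Z)\in\mathcal I$.  At $(W,Z,I_R)$ the image
of the differential contains $\TT(W)$, $\TT(Z)$, and all $W\Delta$ with
$\Delta$ diagonal.  Let $Y\ne0$ be orthogonal to all three spaces.
Orthogonality to $\TT(W)$ means that $y_a=(B-\lambda_aI_d)w_a$ for a
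symmetric $B$ and scalars $\lambda_a$.  Orthogonality to the matrices
$W\Delta$ gives $\lambda_a=w_a^TBw_a$.  As $Y\ne0$, the matrix $B$ is not
scalar.

Let $\dot W\in\TT(W)\cap\TT(Z)$, and lift it to a tangent vector
$(\dot W,\dot Z)$ of $\mathcal I$.  Differentiating $\beta(W,Z)=0$ gives
$\beta(W,\dot Z)=0$.  Hence $(0,\dot Z)$ is tangent to $\mathcal I$, and so
is $(\dot W,0)$.  By the constant-rank theorem there is a curve $W(s)$ in
$X\cap\TT(Z)$ through $W$ with velocity $\dot W$.  The function
$\sum_aw_a(s)^TH_aw_a(s)$ is constant by the frame equations.  Its second
derivative at $s=0$ gives
\[
\sum_a\dot w_a^TH_a\dot w_a+\langle Y,W''(0)\rangle=0.
\]
The last term vanishes because $W''(0)$ lies in the linear space $\TT(Z)$.
\end{proof}

\begin{lemma}[Definite columns]\label{lem:definite}
Assume \eqref{eq:hessian}, and let $P\subseteq\R^d$ have dimension $j\ge3$.
The number of columns for which $H_a$ is positive definite on $P$ is at
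most
\[
\nu(j)=2d-j-1+\frac{4(d-1)}{j-2}.
\]
The same holds for negative definiteness.
\end{lemma}

\begin{proof}
Let $A$ be this set of columns.  The matrices $\dot W$ supported on $A$
with $\dot w_a\in P\cap w_a^\perp\cap z_a^\perp$ form a space of dimension
at least $(j-2)|A|$.  Both $\sum\dot w_a\odot w_a$ and
$\sum\dot w_a\odot z_a$ lie in the trace-zero part of the span of
$P\odot\R^d$, which has dimension $jd-\binom j2-1$.  By \eqref{eq:hessian}
and definiteness, the two sums vanish together only for $\dot W=0$.  Hence
$(j-2)|A|\le2\bigl(jd-\binom j2-1\bigr)$, which is the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
The functions $\delta_{d,R}$ and $\delta_d^{\free}$ are the nullity
functions of two matroids, and $\delta_{d,R}\ge\delta_d^{\free}$ by
semicontinuity.  It suffices to prove that $\delta_{d,R}(M)=0$ for every
freely independent $M$.

By \eqref{eq:nullity}, such a pattern has $\|M\|\le\Nd$.  So $V_M(W)$
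involves at most $\Nd$ columns, and it is unchanged when they are rescaled.
If $R\ge\Nd+d$, these columns are generic unit vectors by
Lemma~\ref{lem:regular}, and we are done.  Since $\Nd+d\le8d$ for
$d\le13$, we may assume that $d\ge14$ and $R\ge8d$.

The nonzero quadratic forms of rank at most four form a projective variety
of dimension $4d-7$.  None of them vanishes at $4d-6$ generic unit vectors.
As $4d-6\le R-d$, none vanishes at $4d-6$ columns of a generic frame.
Suppose that $\delta_{d,R}(M)>0$, and apply Lemma~\ref{lem:hessian} with
$W$ in this generic set.

Adding a scalar matrix to $B$ does not change the $H_a$.  We may therefore
assume that at least $d/2$ eigenvalues of $B$ are nonnegative and at least
$d/2$ are nonpositive.  If $\lambda_a>0$, then $H_a$ is negative definite
on the sum of the nonpositive eigenspaces.  For $j\ge d/2$ and $d\ge14$,
\[
\nu(j)\le\frac{3d}2-1+\frac{8(d-1)}{d-4}<\frac{3d}2+10 .
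\]
Thus fewer than $3d/2+10$ columns have $\lambda_a>0$, and likewise for
$\lambda_a<0$.

Suppose that $B$ is positive definite on a three-dimensional space.  So is
every $H_a$ with $\lambda_a\le0$, and there are at most $\nu(3)=6d-8$ such
columns.  This gives $R<15d/2+2\le8d$, a contradiction.  The negative case
is symmetric.  Hence $1\le\rank B\le4$, and $\lambda_a=w_a^TBw_a$ vanishes
for at most $4d-7$ columns.  Then $R<7d+13<8d$, again a contradiction.
\end{proof}

\section{Three missing coordinates}\label{sec:three}

The following lemma is an instance of the classification of spaces of
matrices of rank at most two; see \cite{EH}.  In our symmetric setting it
has a short direct proof.  We use the elementary fact that if $Fx$ and
$F'x$ are dependent for all $x$, and $\rank F\ge2$, then $F'$ is a multiple
of $F$.

\begin{lemma}[Locally dependent matrices]\label{lem:small}
Let $\PP$ be a space of real $3\times d$ matrices $(F\,|\,G)$ with $F$
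symmetric of size three.  Suppose that $\pi=(I_3\,|\,0)\in\PP$, that
$\dim\PP\ge3$, and that $\dim\PP w\le2$ for all $w\in\R^d$.  Then there is
a unit vector $p\in\R^3$ such that every element of $\PP$ has the form
$\lambda\pi+p\ell^T$.
\end{lemma}

\begin{proof}
For any two elements of $\PP$ and all $x,y$,
\begin{equation}\label{eq:det}
\det(x,\ Fx+Gy,\ F'x+G'y)=0.
\end{equation}
Suppose first that all $F$ are scalar.  The matrices $(0\,|\,G)$ in $\PP$
then form a space of dimension at least two, and $Gy,G'y$ are always
dependent.  So the nonzero $G$ have rank one and a common image, as
required.

Otherwise fix $(F_0\,|\,G_0)\in\PP$ with $F_0$ nonscalar, and choose
orthonormal coordinates in which
$F_0=\operatorname{diag}(\alpha_1,\alpha_2,\alpha_3)$.  For
$\{i,j,k\}=\{1,2,3\}$, the coefficient of $x_j^2x_k$ in $\det(x,F_0x,Fx)$
is $\pm(\alpha_k-\alpha_j)F_{ij}$.  These coefficients force $F$ to be
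diagonal.  The coefficient of $x_1x_2x_3$ then gives
$F\in\Span\{I_3,F_0\}$.  Hence $\PP$ is spanned by $\pi$, $(F_0\,|\,G_0)$,
and matrices $(0\,|\,G)$, at least one of them nonzero.  For these,
\eqref{eq:det} gives
\[
\det(x,F_0x,Gy)=0,\qquad\det(x,G_0y,Gy)=0.
\]
Let $p$ be a unit vector in the image of such a $G$.  By the first
identity, $F_0$ is scalar modulo $p$, and symmetry gives
$F_0=\lambda I_3+\mu pp^T$ with $\mu\ne0$.  This determines $\R p$, so
every $G$ has image in $\R p$.  By the second identity, so does $G_0$.
\end{proof}

\begin{proposition}[Circuits with small columns]\label{prop:triple}
Let the pattern $C$ be a circuit for generic $W\in\R^{d\times R}$, with
$|C_a|\le3$ for all $a$.  Then $V_C(W)=L_C$ for generic $W$.
\end{proposition}

\begin{proof}
There is a motion $Z$ with support exactly $C$.  Since $z_a^Tw_a=0$, each
nonempty $C_a$ has two or three elements.  We discard the other columns.
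Let $\pi_a$ be the coordinate projection onto $\R^{C_a}$, and put
\[
\Sigma=V_C(W)^\perp=\{B\in\Sym(d):\pi_aBw_a\in\R\pi_aw_a\text{ for all }a\}.
\]
Its elements play the role of the stress matrices of rigidity theory.
Define $\Sigma_a$ in the same way with column $a$ omitted; it does not
depend on $w_a$.  Because $C$ is a circuit, \eqref{eq:nullity} shows that
$\Sigma$ has codimension $|C_a|-2$ in $\Sigma_a$.

Call $a$ \emph{saturated} if, for generic $W$, every $B\in\Sigma$ acts as a
scalar on $\R^{C_a}$.  Equivalently, $\pi_aB\in\R\pi_a$.  In that case
$\Sigma=\{B\in\Sigma_a:\pi_aB\in\R\pi_a\}$ does not depend on $w_a$.  By
Lemma~\ref{lem:centralizer}, we must show that every column is saturated.
If $|C_a|=2$, then $\Sigma=\Sigma_a$, and varying $w_a$ shows that $a$ is
saturated.

\smallskip\noindent\emph{Step 1: unsaturated columns.}
Let $a$ be unsaturated, so that $|C_a|=3$.  The space $\PP=\pi_a\Sigma_a$
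contains $\pi_a$ and satisfies $\dim\PP w=2$ for generic $w$.  If
$\dim\PP=2$, evaluation at $w_a$ would be injective on $\PP$, and $a$ would
be saturated.  So Lemma~\ref{lem:small} gives a unit vector
$p_a\in\R^{C_a}$, independent of $w_a$, such that each $B\in\Sigma_a$ acts
as a scalar $\lambda_a(B)$ on the plane $\R^{C_a}\cap p_a^\perp$.

For any symmetric $B$ with this property, put
$\ell_a(B)=(B-\lambda_a(B)I_d)p_a$.  Then
\[
\pi_aB=\lambda_a(B)\pi_a+p_a\ell_a(B)^T,
\]
and the principal block of $B$ on $C_a$ is
$\lambda_a(B)I_3+(p_a^T\ell_a(B))\,p_ap_a^T$.  In particular,
\[
\Sigma=\{B\in\Sigma_a:\ell_a(B)^Tw_a=0\}.
\]
Take $B\in\Sigma_a\setminus\Sigma$.  Since $Z$ is a motion,
$0=z_a^TBw_a=(z_a^Tp_a)(\ell_a(B)^Tw_a)$.  Thus
\begin{equation}\label{eq:zp}
z_a^Tp_a=0.
\end{equation}

\smallskip\noindent\emph{Step 2: the principal blocks determine $p_a$.}
Let $\mathcal B_a(W)$ be the space of principal blocks on $C_a$ of the
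elements of $\Sigma$.  We claim that
$\mathcal B_a(W)=\Span\{I_3,p_ap_a^T\}$ generically.  If not, then
$\mathcal B_a=\R I_3$ on a Zariski-open set.  At a generic point of that
set choose $B\in\Sigma$ with $\ell_b(B)\ne0$ for every unsaturated $b$.
Put $B_\varepsilon=B+\varepsilon B^2$.  Every eigenspace of $B$ lies in an
eigenspace of $B_\varepsilon$, and
\[
\ell_b(B_\varepsilon)=\bigl(I_d+\varepsilon(B+\lambda_b(B)I_d)\bigr)\ell_b(B).
\]
Replace each unsaturated $w_b$ by its orthogonal projection onto
$\ell_b(B_\varepsilon)^\perp$.  The resulting matrices $W_\varepsilon$ tend
to $W$ as $\varepsilon\to0$, and $B_\varepsilon\in\Sigma(W_\varepsilon)$.
From $p_a^T\ell_a(B)=0$ we get
\[
p_a^T\ell_a(B_\varepsilon)=\varepsilon\,\ell_a(B)^T\ell_a(B)\ne0.
\]
So $\mathcal B_a(W_\varepsilon)\ne\R I_3$ for small $\varepsilon\ne0$, a
contradiction.

\smallskip\noindent\emph{Step 3: the line $\R p_a$ is constant.}
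Vary a single column $w_b$.  If $\Sigma$ does not change, neither does
$\mathcal B_a$.  If it changes, then $b$ is unsaturated and $\Sigma$ runs
through infinitely many hyperplanes of $\Sigma_b$.  The discriminant of the
principal block on $C_a$ vanishes on all of them, and hence on $\Sigma_b$.
If two values of $w_b$ gave nonproportional unit vectors $p_a,p_a'$, then
by Step~2 some element of $\Sigma_b$ would have the block
$p_ap_a^T-p_a'p_a'^T$.  This block has three distinct eigenvalues, which is
impossible.

The rational map $\mathcal B_a$ is therefore independent of each column, so
it is constant.  Multiplying $W$ on the left by a diagonal sign matrix
conjugates $\Sigma$ by that matrix.  Hence $\R p_a$ is invariant under all
sign changes, and it is a coordinate line.  By \eqref{eq:zp}, $z_a$ then
vanishes at an element of $C_a$.  This contradicts the choice of $Z$, so
every column is saturated.
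\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
For $M'\subseteq M$, formula \eqref{eq:nullity} and the inclusion
$V_{M'}\subseteq L_{M'}$ give
$\delta_d^{\free}(M)\ge\|M'\|-\rho_d(M')$.  Now let $M'$ be the union of
the circuits in $M$.  It has the same nullity as $M$.  Each $M'_a$ has at
most three elements and is a union of sets $C_a$ of size at least two, and
any two such sets intersect.  Thus the graph of $M'$ has the same
components as the union of the graphs of the circuits.
Lemma~\ref{lem:centralizer} and Proposition~\ref{prop:triple} give
\[
L_{M'}=\sum_CL_C=\sum_CV_C\subseteq V_{M'} .
\]
So equality holds for this $M'$.  The last assertion follows from
Theorem~\ref{thm:all}.
\end{proof}

\section{Consequences and specializations}\label{sec:consequences}

\subsection{Short frames and bases}

For short frames only the multiplicities of the labels matter.

\begin{corollary}[Short frames]\label{cor:short}
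Let $d+2\le R\le3d-4$, and let $\mu$ be the largest multiplicity of a label
in a nonexceptional missing-pair pattern.  The generic completion fiber has
dimension $\max\{0,\mu-(2d-2)\}$.
\end{corollary}

\begin{proof}
In Theorem~\ref{thm:main}, a set $T$ with two or more labels has
$|T|\le3d-4\le\rho_d(T)$.
\end{proof}

For $d=4$ this settles the lengths $6$, $7$, and $8$ that \cite{Li} does
not cover.  At $R=6$ the fiber is finite unless all six columns lack the
same pair.  At $R=7$ and $R=8$ it is finite exactly when no pair occurs
more than six times.

\begin{corollary}[Basis criterion]\label{cor:basis}
Let $R\ge R_0(d)$ and $|M_a|\le3$ for all $a$.  The observed entries form a
basis of the algebraic matroid of $X_{d,R}$ if and only if every $M_a$ is
nonempty, $\|M\|=\Nd$, and $\|M'\|\le\rho_d(M')$ for all $M'\subseteq M$.
\end{corollary}

\begin{proof}
Since $\dim X=R(d-1)-\Nd$, the observed entries form a basis exactly when
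$|M|=R+\Nd$ and $\delta_{d,R}(M)=0$.  By Theorem~\ref{thm:three}, the second
condition is the family of inequalities, and it implies $\|M\|\le\Nd$.  The
first condition then forces $\|M\|=\Nd$ and $M_a\ne\varnothing$ for all
$a$.  The converse is immediate.
\end{proof}

\begin{remark}[Real completions]
At a generic real frame, the differential of the coordinate projection has
locally constant rank, and this rank is the same over $\R$ and $\C$.  Near
such a frame the real completions therefore form a manifold of dimension
$\delta_{d,R}(M)$.  This extends the local real statement of \cite{Li} to
all the cases treated here.
\end{remark}

\subsection{Larger missing blocks}

\begin{example}[Four missing coordinates]\label{ex:four}
Let $d=4$, and let $M$ consist of three entire columns.  Take
$M'\subseteq M$ with $\|M'\|>0$.  According as the largest $M'_a$ has two,
three, or four elements, $\|M'\|$ is at most $3$, $6$, or $9$, while
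$\rho_4(M')$ is at least $6$, $8$, or $9$.  The formula of
Theorem~\ref{thm:three} would thus predict a finite fiber.  However, the
triangle motion of Lemma~\ref{lem:triangle} is supported on $M$, so
$\delta_{4,R}(M)=1$ for every $R\ge6$.
\end{example}

Let $R_{\mathrm{all}}(d)\ge d+2$ be the least length from which
$\delta_{d,R}=\delta_d^{\free}$ holds for all patterns.  An exceptional
pattern is freely independent by Theorem~\ref{thm:three}, but its fiber has
dimension one.  Together with Theorem~\ref{thm:all} this gives
\[
2d-1\le R_{\mathrm{all}}(d)\le\min\{8d,\ \Nd+d\}.
\]
We do not know whether the lower bound is the true value, as it is for
pairs.  A combinatorial description of $\delta_d^{\free}$ for columns with
four or more missing coordinates also remains open.

\end{document}
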